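\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rad}{rad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}

\title{Preservation Principle in Modular Finite Theta Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
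The sum of the two first occurrence indices of a complex irreducible representation of a finite classical group is given by the generalized preservation principle of Pan and Ma--Qiu--Zou.
We study this principle over fields of characteristic $\ell$ prime to $q$.
One inequality holds for every odd $\ell$, and equality holds for every linear prime, in all ranks.
On the other hand, the principle fails for every prime dividing $q+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{s:setup}
Fix a finite field $\bfF_q$ of odd characteristic $p$, and an algebraically closed field $R$ of characteristic $\ell\neq p$, where $\ell=0$ is allowed.
Representations are finite-dimensional over $R$.
Let $V$ be a non-degenerate hermitian space over $F=\bfF_{q^2}$, or a non-degenerate quadratic or symplectic space over $F=\bfF_q$.
Let $G=G(V)$ be its isometry group and $n$ its Witt index.
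A dual pair $(G(V),G(V'))$ has a Weil representation $\omega_{V,V'}$ over $R$, normalized as in Subsection~\ref{s:weil}.
An irreducible representation $\rho$ of $G$ \emph{occurs} for this pair if it is a quotient of $\omega_{V,V'}$.
A pair $(\rho,\rho')$ occurs if $\rho\otimes\rho'$ is a quotient.

As in \cite{pan}, there are four types of \emph{related Witt series} $\{V'^+_r\},\{V'^-_r\}$, indexed here by the Witt index $r$.
To each type we attach a constant $a$.
\begin{enumerate}
\item[(I)] $G$ is unitary, the two series consist of the spaces of even and of odd dimension, and $a=1$.
\item[(II)] $G$ is orthogonal, both series consist of the symplectic spaces, and $a=0$.
\item[(III)] $G$ is symplectic, the series are the two series of quadratic spaces of even dimension, and $a=2$.
\item[(IV)] $G$ is symplectic, the series are the two series of quadratic spaces of odd dimension, and $a=2$.
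\end{enumerate}
Put $\omega_r^\pm=\omega_{V,V_r'^\pm}$, except that in type (II) we twist $\omega_r^-$ by the character $\sgn=\det$ of $G$.
Let $n_0'^\pm(\rho)$ be the least dimension of $V'^\pm_r$ for which $\rho$ is a quotient of $\omega_r^\pm$.

By an \emph{isotropic} subspace we mean a totally isotropic one.
For an isotropic $X\subset V$, put
\[
S_X=\{\,g\in G\mid (g-1)X^\perp\subset X\,\}.
\]
This is the product of $\GL(X)$ and the unipotent radical of the stabilizer of $X$.
Let $\chi$ be the character $g\mapsto(\det g|_X)^{(q-1)/2}=\pm1$ of $S_X$ in type (IV), and the trivial character in the other types.
We define
\[
\delta(\rho)=\max\{\,\dim X\mid \Hom_{S_X}(\chi,\rho)\neq0\,\}.
\]
In particular $\delta(\rho)=0$ for cuspidal $\rho$.
The \emph{generalized preservation principle} is the following result.

\begin{prop}[Pan, Ma--Qiu--Zou]\label{p:known}
If $R=\mathbb C$, then every irreducible representation $\rho$ of $G$ satisfies
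\begin{equation}\label{e:principle}
n_0'^+(\rho)+n_0'^-(\rho)=2\dim V-2\delta(\rho)+a.
\end{equation}
\end{prop}

Pan \cite{pan} obtained this from the explicit description of the Howe correspondence, with the correction term expressed by Lusztig's symbols.
Ma, Qiu and Zou \cite{mqz} gave a proof through Hecke algebra modules, and the above description of the correction term is theirs.
A recent survey is \cite{aubert}.

\subsection{}
Our aim is to decide how much of Proposition~\ref{p:known} survives when $\ell>0$.
If $\ell$ divides $|G|$, then the Weil representation need not be semisimple and $\rho$ need not lift to characteristic zero, so the question does not reduce to the complex case.

Recall that a prime $\ell\neq p$ is \emph{linear} (cf.~\cite{gruber-hiss}) if
\[
\ell\nmid q^i+1\quad
\begin{cases}
\text{for all odd $i\geq1$}, & \text{in type (I)};\\
\text{for all $i\geq0$}, & \text{in types (II), (III), (IV)}.
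\end{cases}
\]
For example, every odd prime divisor of $q-1$ is linear.
We also count $\ell=0$ as linear.
We call $\ell$ \emph{admissible} if $\ell\neq2$ and, in type (I), $\ell$ is not a prime divisor of $q+1$.
A linear $\ell$ is admissible.

\begin{thm}\label{t:main}
Suppose that $\ell\neq2$, and let $\rho$ be an irreducible representation of $G$ over $R$.
\begin{enumerate}
\item[(i)] We have
$n_0'^+(\rho)+n_0'^-(\rho)\leq 2\dim V-2\delta(\rho)+a$.
\item[(ii)] If $\ell$ is linear, then equality holds.
\item[(iii)] Equality also holds if $\ell$ is admissible and prime to $|\GL_n(F)|$.
\item[(iv)] Equality also holds if $\ell$ is admissible and prime to $|G(V')|$, where $V'$ is the space at which $\rho$ first occurs in one of the two series.
\end{enumerate}
\end{thm}

There is no restriction on $\dim V$ or $q$ in (i) and (ii).
The proof uses no classification of irreducible representations, and the case $\ell=0$ recovers Proposition~\ref{p:known}.
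Two consequences are immediate.
\begin{enumerate}
\item In types (I), (II), (III), part (i) gives $\min(n_0'^+(\rho),n_0'^-(\rho))\leq\dim V$.
So the bound for the Gurevich--Howe tensor rank deduced in \cite{pan} holds for all irreducible representations in every odd characteristic $\ell\neq p$.
\item For linear $\ell$, every irreducible cuspidal representation satisfies $n_0'^+(\rho)+n_0'^-(\rho)=2\dim V+a$.
\end{enumerate}

\subsection{}
Suppose that $(\rho,\rho')$ occurs for $(V,V')$.
It is called a \emph{first occurrence} if $\rho$ occurs for no smaller space in the series of $V'$, and $\rho'$ occurs for no smaller space in the Witt series of $V$.
The relation between this notion and the preservation principle, stated in \cite{pan} for $R=\mathbb C$, extends as follows.

\begin{cor}\label{c:first}
Let $\ell$ be admissible.
If $\rho$ belongs to a first occurrence $(\rho,\rho')$, then $\delta(\rho)=0$ and $n_0'^+(\rho)+n_0'^-(\rho)=2\dim V+a$.
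Conversely, if $\ell$ is linear and $\delta(\rho)=0$, then $\rho$ belongs to a first occurrence in each of the two series.
\end{cor}

\subsection{}
It is natural to expect (\ref{e:principle}) for every $\ell\neq p$.
This is false.
There are easy counterexamples in dimension at most two when $\ell$ is not admissible (cf.~Subsection~\ref{s:small}).
The identity can fail for admissible primes too.

\begin{thm}\label{t:counter}
Let $\ell$ be an odd prime dividing $q+1$.
Then $\rmO_8^-(q)$ has an irreducible representation $\rho$ over $R$ with
\[
n_0'^+(\rho)\leq4,\qquad n_0'^-(\rho)\leq6,\qquad \delta(\rho)\leq2.
\]
So the left side of (\ref{e:principle}) is at most $10$ and the right side is at least $12$.
\end{thm}

Thus the hypothesis in Theorem~\ref{t:main}(ii) cannot be omitted.
We do not know whether (\ref{e:principle}) fails for every non-linear prime.
Our counterexamples cover only the divisors of $q+1$, and for odd $\ell$ only types (I) and (II).

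\subsection{}
The paper is arranged as follows.
Section~2 collects the models of the Weil representation that we need.
Section~3 proves the inequality, by applying the Brauer homomorphism to a quotient of the Siegel degenerate principal series.
Section~4 studies the intertwining operators between the two series and deduces the cases of equality.
Section~5 contains the counterexamples.

The use of the doubled group and of the non-occurrence of the trivial representation goes back to Kudla--Rallis \cite{kudla-rallis} and Sun--Zhu \cite{sun-zhu} over local fields.
Lemma~\ref{l:rallis} is a finite analogue of a theorem of Rallis \cite{rallis}; for $R=\mathbb C$ see also the work of Howe on the oscillator semigroup (cf.~\cite{gurevich-howe}).
For modular coefficients, Imai--Tsushima \cite{imai-tsushima} treat the finite pair $(\Sp_{2n},\rmO_2^-)$.
Trias \cite{trias} and Droschl \cite{droschl} prove Howe duality for dual pairs of classical groups over non-archimedean local fields, when $\ell$ is large or strongly banal.
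We know of no earlier preservation principle for primes dividing $|G|$.

\section{Preliminaries}

\subsection{The Weil representation}\label{s:weil}
We use the normalization of \cite{mqz}.
For unitary pairs, $\omega_{V,V'}$ is the representation of \cite{gerardin}, theorem~3.3.
For a symplectic group $\Sp_{2m}$ and an orthogonal group, it is the usual Weil representation twisted by the character $\det^{m(q-1)/2}$ of the orthogonal group.
Other common normalizations differ from this one by quadratic characters.

The formulas for the Schr\"odinger models have coefficients in $\Lambda=\mathbb Z[1/p,e^{2\pi i/p}]$.
So $\omega_{V,V'}$, with the actions of $G$, of $H=G(V')$ and of the Heisenberg group of $V\otimes V'$, is defined over $\Lambda$.
We pass to $R$ by a fixed homomorphism $\Lambda\to R$.

For any subspace $W\subset V$, let $G_W=\{\,g\in G\mid(g-1)V\subset W\,\}$, the pointwise stabilizer of $W^\perp$.
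For $0\leq i\leq n$, let $V_{-i}$ be the space of dimension $\dim V-2i$ in the Witt series of $V$.
For an isotropic $X\subset V$, let $e_X$ be the average of the Heisenberg operators over $X\otimes V'$.
It is an idempotent commuting with $H$, and $ge_Xg^{-1}=e_{gX}$.
The following standard facts hold over $\Lambda$ (cf.~\cite{gerardin}, \cite{mvw} chapter~2, \cite{mqz} \S2).
\begin{enumerate}
\item[(W1)] Orthogonal sums in either variable give tensor products, and $\omega_{V,V'}^\vee\simeq\omega_{-V,V'}\simeq\omega_{V,-V'}$.

\item[(W2)] Let $V'=Y\oplus V_0'\oplus Y^*$ with $Y,Y^*$ isotropic.
Then $\omega_{V,V'}$ is the space of functions $f\colon\Hom(Y,V)\to\omega_{V,V_0'}$, with $(gf)(x)=g\cdot f(g^{-1}x)$.
The group $\GL(Y)$ acts through $\Hom(Y,V)$, up to a character with values $\pm1$.
The function $e_Xf$ is supported on $\Hom(Y,X^\perp)$, and its value at such a point $x$ is the average of $e_Xf(x')$ over $x'\in x+\Hom(Y,X)$.

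\item[(W3)] Let $V=X\oplus V_{-i}\oplus X^*$ with $X,X^*$ isotropic.
Then $\omega_{V,V'}$ is the space of functions $\Hom(X,V')\to\omega_{V_{-i},V'}$, with $H$ acting as in (W2).
The characters of the abelian $p$-group $G_X$ correspond bijectively to the forms on $X$ of the same kind as that of $V'$.
At a point $z$, this group acts by the character of the pulled-back form $z^*\langle\,,\rangle$.
The image of $e_X$ consists of the functions supported at $0$, and is $\omega_{V_{-i},V'}$ as an $H$-module.
On it $S_X$ acts trivially, unless $V$ is symplectic and $\dim V'$ is odd, when it acts by $\chi$.

\item[(W4)] For the pair $(\rmU_1,\rmU_1)$, the Weil character of the first factor is the sum of its $q$ nontrivial characters.
\end{enumerate}
By (W2), $\omega_r^\pm$ is a direct summand of $\omega_{r+1}^\pm$, and it contains the regular representation of $G$ when $r\geq\dim V$.
So $n_0'^\pm(\rho)$ is well defined.
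We put $\omega_r^\pm=0$ for $r<0$.

\begin{lem}\label{l:mvw}
An irreducible representation of $G$ is a quotient of $\omega_r^\pm$ if and only if it is a subrepresentation.
The same holds for $H$ and $\omega_{V,V'}$.
\end{lem}
\begin{proof}
Let $\iota$ be the identity if $G$ is orthogonal, conjugation by a similitude of multiplier $-1$ if $G$ is symplectic, and conjugation by a semilinear isometry if $G$ is unitary.
By \cite{mvw} chapter~4, I.2, the element $\iota(g)$ is conjugate to $g^{-1}$ for every $g\in G$.
Comparing Brauer characters, we get $\rho^\iota\simeq\rho^\vee$ for every irreducible $\rho$.
We also have $(\omega_r^\pm)^\iota\simeq(\omega_r^\pm)^\vee$.
In the orthogonal case $\omega_r^\pm$ is a permutation module up to $\sgn$, and in the other cases this follows from (W1) by transport of structure.
So the exact contravariant functor $M\mapsto(M^\vee)^\iota$ fixes both $\rho$ and $\omega_r^\pm$.
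The statement for $H$ follows by symmetry.
\end{proof}

\subsection{Operators between the two series}
Let $r,s\geq0$.
The space $(-V_r'^+)\oplus V_s'^-$ has Witt index $r+s$ and an anisotropic kernel $V_\an$ of dimension $a$.
Put $\kappa=\sgn$ in type (II), and $\kappa=\omega_{V,V_\an}$ otherwise.
By (W1) and (W2),
\begin{equation}\label{e:model}
\Hom_R(\omega_r^+,\omega_s^-)=\{\text{functions }\phi\colon\Hom(Y,V)\to\kappa\},\qquad\dim Y=r+s.
\end{equation}
The $G$-homomorphisms are the functions with $\phi(gx)=g\phi(x)$.
The idempotent $e_X$ on the right side corresponds to $\phi\mapsto e_X\phi e_X$ on the left side.
Everything in this subsection remains true with the two signs exchanged.

\begin{lem}\label{l:kappa}
Let $\ell$ be admissible and let $W\subset V$.
If $W$ is isotropic, then $\kappa^{G_W}=e_W\kappa$, and $S_W$ acts trivially on this space.
Otherwise $\kappa^{G_W}=0$.
\end{lem}
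\begin{proof}
The first assertion follows from (W3), because $V_\an$ is anisotropic, and of even dimension when $V$ is symplectic.
In type (II) we also use that $\sgn$ is trivial on $S_W$.

Now let $W$ be non-isotropic.
In type (II), $G_W$ contains a reflection, and $\ell\neq2$.
In type (I), $G_W$ contains the group $\rmU_1$ of a non-degenerate line.
Its order $q+1$ is invertible in $R$, so it has no fixed vector by (W1) and (W4).
In types (III) and (IV), $W$ contains two non-orthogonal lines $X,X'$.
By the first assertion, a $G_W$-fixed vector is fixed by the Heisenberg operators of both $X\otimes V_\an$ and $X'\otimes V_\an$.
These generate the center of the Heisenberg group, so the vector is zero.
\end{proof}

For $x\in\Hom(Y,V)$, put $W(x)=x(Y)^\perp$.
The stabilizer of $x$ in $G$ is $G_{W(x)}$, and $\dim W(x)\geq\dim V-r-s$.

\begin{cor}\label{c:vanish}
Let $\ell$ be admissible.
\begin{enumerate}
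\item[(i)] If $\phi\in\Hom_G(\omega_r^+,\omega_s^-)$, then $\phi(x)=0$ unless $W(x)$ is isotropic, and in that case $\phi(x)\in e_{W(x)}\kappa$.
\item[(ii)] $\Hom_G(\omega_r^+,\omega_s^-)=0$ if $r+s<\dim V-n$.
\item[(iii)] $\Hom_G(\omega_r^+,\omega_s^-)$ is obtained by base change from the corresponding module over $\Lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is Lemma~\ref{l:kappa}, and (ii) follows from (i).
The lemma also holds over $\Lambda\subset\mathbb C$.
So over both $\Lambda$ and $R$, the module in (iii) is the direct sum of the spaces $e_{W(x)}\kappa$, taken over the orbits of $x$ with $W(x)$ isotropic.
\end{proof}

Let $r^\pm(\rho)$ be the Witt index of the space at which $\rho$ first occurs in the corresponding series, and define
\[
j(\rho)=\dim V-r^+(\rho)-r^-(\rho).
\]
Then $n_0'^+(\rho)+n_0'^-(\rho)=2\dim V-2j(\rho)+a$.
So Theorem~\ref{t:main}(i) says that $\delta(\rho)\leq j(\rho)$, and (\ref{e:principle}) says that $\delta(\rho)=j(\rho)$.

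\section{The Upper Bound in Odd Characteristic}

\subsection{The degenerate principal series}
Let $\bbV$ be a space of the same kind as $V$, of dimension $2m$ and Witt index $m$.
Let $\bbG=G(\bbV)$, let $L\subset\bbV$ be a Lagrangian, and let $P$ be its stabilizer.
The module $I=\Ind_P^{\bbG}\chi$ is self-dual.

For a space $V'$ in one of the two series, let $\Omega=\omega_{\bbV,V'}$, twisted by $\sgn$ in the second series of type (II).
By (W3), $\Omega$ is the space of functions on $\Hom(L,V')$, and $H=G(V')$ acts by permutations.
The characteristic function $\one_0$ of the origin transforms under $P$ by $\chi$.
So it defines a $\bbG$-homomorphism $\alpha\colon I\to\Omega^H$.

By Witt's theorem, the $H$-orbit of $z\in\Hom(L,V')$ is determined by the pair $(U,T)=(\ker z,z^*\langle\,,\rangle)$.
Here $T$ is a form on $L$ and $U\subset\rad T$.
Such a pair arises exactly when $(L/U,T)$ embeds isometrically in $V'$.

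\begin{lem}\label{l:rallis}
The map $\alpha$ is surjective.
The space of coinvariants $\Omega_H$ is isomorphic to a submodule $J(V')$ of $I$.
\end{lem}
\begin{proof}
Let $U\subset L$, and let $L'$ be the sum of $U$ and its annihilator in the complementary Lagrangian $L^*$.
The line $e_{L'}\Omega$ is a $\bbG$-translate of $R\one_0$, so it lies in the image of $\alpha$.
It is spanned by the characteristic function of $\{z\mid z|_U=0\}$.
Projecting to the eigenspaces of $\bbG_L$, we obtain the characteristic functions of all sets $\{z\mid z|_U=0,\ z^*\langle\,,\rangle=T\}$.
Descending induction on $U$ now gives the characteristic function of every $H$-orbit.
For the second assertion, apply the first to $\Omega^\vee$ and take the transpose.
\end{proof}

\begin{prop}\label{p:exact}
Let $V_1',V_2'$ lie in different series and have Witt indices $r_1,r_2$ with $r_1+r_2=m-1$.
Let $\Omega_i,H_i$ be attached to $V_i'$, with the convention that $\Omega_i=0$ and $J(V_i')=0$ if $r_i<0$.
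Then the sequence
\[
0\longrightarrow J(V_2')\longrightarrow I\overset{\alpha}{\longrightarrow}\Omega_1^{H_1}\longrightarrow0
\]
is exact.
\end{prop}
\begin{proof}
The composite $\Omega_2\to I\to\Omega_1$ is defined over $\Lambda$.
It vanishes over $\mathbb C$ by Corollary~\ref{c:vanish}(ii) for $\bbV$, so it vanishes over $R$.
It remains to compare dimensions.

The Lagrangians meeting $L$ in a given subspace $U$ are as many as the forms on $L/U$.
So $\dim I$ is the number of all pairs $(U,T)$.
Fix $T$, let $t=\dim\rad T$, and let $T_0$ be the non-degenerate quotient of $(L,T)$.
Let $a_i$ be the anisotropic dimension of the Witt class $[V_i']-[T_0]$, and put
\[
w_i=\tfrac12(\dim V_i'-\dim T_0-a_i).
\]
If $r_i<0$, then $\dim V_i'$ means the anisotropic dimension plus $2r_i$.
Let $U\subset\rad T$ have codimension $u$.
Then $(L/U,T)$ embeds in $V_i'$ if and only if the sum of $T_0$ and $u$ hyperbolic planes does, that is, if and only if $u\leq w_i$.

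The two Witt classes differ by the anisotropic class of dimension $a$, so $a_1+a_2=a$.
Since $\dim V_1'+\dim V_2'=a+2(m-1)$ and $\dim T_0=m-t$, we get $w_1+w_2=t-1$.
The space $\rad T$ has equally many subspaces of codimension $u$ and of codimension $t-u$.
Hence the numbers of $U$ allowed for $V_1'$ and for $V_2'$ add up to the number of all subspaces of $\rad T$.
Summing over $T$ gives $\dim\Omega_1^{H_1}+\dim J(V_2')=\dim I$.
\end{proof}

We shall apply this to
\begin{equation}\label{e:double}
\bbV=V\oplus(-V_{-j}),\qquad m=\dim V-j,
\end{equation}
where $0\leq j\leq n$.
Then $G\subset\bbG$, and $\Omega|_G$ is a multiple of the corresponding module $\omega_r^\pm$.

\begin{lem}\label{l:restrict}
For the space (\ref{e:double}) and any $G$-module $M$, we have $\Hom_G(I,M)\neq0$ if and only if $\Hom_{S_X}(\chi,M)\neq0$ for an isotropic $X$ of dimension $j$.
\end{lem}
\begin{proof}
For a Lagrangian $L'\subset\bbV$, the subspace $X=L'\cap V$ has dimension at least $j$, and dimension $j$ is attained.
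The projection of $L'$ to $V$ is $X^\perp$.
So the stabilizer of $L'$ in $G$ is $S_X$, and it acts trivially on $L'/X$.
Therefore $I|_G$ is a direct sum of modules $\Ind_{S_X}^G\chi$ with $\dim X\geq j$, and $\dim X=j$ appears.
Finally, $X_1\subset X_2$ implies $S_{X_1}\subset S_{X_2}$, and the two characters $\chi$ agree on $S_{X_1}$.
\end{proof}

\subsection{The Brauer homomorphism}
When $\ell$ divides $|H|$, the module $\Omega^H$ need not be a quotient of $\Omega$.
The next lemma controls this defect by smaller spaces, which may lie in either series.

\begin{lem}\label{l:brauer}
Let $\ell\neq2$, and let $M$ be a $G$-module with $\Hom_G(\Omega^H,M)\neq0$.
Then either $\Hom_G(\Omega,M)\neq0$, or $\Hom_G(\Omega_0,M)\neq0$ for the module $\Omega_0$ attached to a space $V_0'$ in one of the two series with $\dim V_0'<\dim V'$.
\end{lem}
\begin{proof}
Let $f\colon\Omega^H\to M$ be nonzero.
The relative trace $\Tr_D^H\colon\Omega^D\to\Omega^H$ is surjective when $D$ is a Sylow $\ell$-subgroup of $H$, which is trivial if $\ell=0$.
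So we can choose a minimal $\ell$-subgroup $D$ with $f\circ\Tr_D^H\neq0$.
If $D=1$, we are in the first case.

Suppose that $D\neq1$.
By minimality, $f\circ\Tr_D^H$ factors through the Brauer quotient (cf.~\cite{broue})
\[
\Br_D(\Omega)=\Omega^D\Big/\sum_{D'\subsetneq D}\Tr_{D'}^D\Omega^{D'},
\]
which is a $\bbG$-module.
Since $\ell\neq p$, we have an orthogonal decomposition $V'=V_0'\oplus Z$, where $V_0'$ is the fixed space of $D$ and $Z\neq0$.
Up to the twist by $\sgn$,
\[
\Br_D(\Omega)=\omega_{\bbV,V_0'}\otimes\Br_D(\omega_{\bbV,Z}).
\]
The Brauer quotient of a permutation module has the fixed points as a basis.
The only fixed point of $D$ on $\Hom(L,Z)$ is $0$.
So $\lambda=\Br_D(\omega_{\bbV,Z})$ is a character of $\bbG$, realized on the image of $\one_0$.

If $Z$ is a quadratic space, then $\dim Z$ is even.
Indeed, the group $D$ has odd order, so it has no nontrivial self-dual absolutely irreducible representation.
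By (W3), $\lambda$ is therefore trivial on $P$ in all types.
The conjugates of $P$ generate $\bbG$ in types (I), (III), (IV), and the special orthogonal group in type (II).
So $\lambda$ is trivial, or is $\sgn$ in type (II).
Moreover $\dim V_0'\equiv\dim V'\pmod 2$ in types (III) and (IV).
Thus $\Br_D(\Omega)$ is the module attached to $V_0'$ in one of the two series.
\end{proof}

\subsection{Proof of the inequality}
The following statement does not assume irreducibility, and Section~5 will need this generality.

\begin{thm}\label{t:upper}
Let $\ell\neq2$.
Let $M$ be a $G$-module such that $\Hom_{S_X}(\chi,M)\neq0$ for an isotropic $X$ of dimension $j$.
If $r+s=\dim V-j-1$, then
\[
\Hom_G(\omega_r^+\oplus\omega_s^-,M)\neq0.
\]
\end{thm}
\begin{proof}
Take $\bbV$ as in (\ref{e:double}).
Lemma~\ref{l:restrict} gives a nonzero $G$-homomorphism $f\colon I\to M$.
If $r$ or $s$ is negative, then by Proposition~\ref{p:exact} the module $I$ is a quotient of the module $\Omega$ attached to the other index, and we are done.

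Otherwise, name the spaces $V_r'^+,V_s'^-$ as $V_1',V_2'$ so that $\dim V_1'\leq\dim V_2'$.
If $f$ is nonzero on $J(V_2')$, then $\Hom_G(\Omega_2,M)\neq0$.
If not, then $f$ factors through $\Omega_1^{H_1}$, and Lemma~\ref{l:brauer} applies.
In its second case, $V_0'$ is smaller than both $V_1'$ and $V_2'$.
So $\Omega_0$ is a direct summand of $\Omega_1$ or of $\Omega_2$, according to its series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Apply Theorem~\ref{t:upper} with $M=\rho$, $j=\delta(\rho)$ and $r=r^+(\rho)-1$.
Since $\rho$ is not a quotient of $\omega_r^+$, we get $r^-(\rho)\leq s=\dim V-\delta(\rho)-r^+(\rho)$.
\end{proof}

\section{Generalized Preservation Principle for Linear Primes}

In this section $\ell$ is admissible.

\subsection{Divided restriction maps}
A $G$-homomorphism $\phi\colon\omega_r^+\to\omega_s^-$ restricts to a map $e_X\phi e_X$ between Weil representations of a smaller group.
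This restriction is divisible by $|\GL(X)|$, so it often vanishes modulo $\ell$.
We show that no information is lost once this factor is removed.

\begin{prop}\label{p:key}
Let $r,s\geq0$ and $j=\dim V-r-s\geq0$.
For each isotropic $X\subset V$ there is a map
\[
\Phi_X\colon\Hom_G(\omega_r^+,\omega_s^-)\longrightarrow\Hom_R(e_X\omega_r^+,e_X\omega_s^-),
\]
equivariant for $G(V_r'^+)\times G(V_s'^-)$, such that $e_X\phi e_X=|\GL(X)|\,\Phi_X(\phi)$.
If $\Phi_X(\phi)=0$ for all $X$ with $\dim X\geq j$, then $\phi=0$.
\end{prop}
\begin{proof}
We use the model (\ref{e:model}), first over $\Lambda$.
Let $W$ be isotropic and let $\bar x\colon Y\to W^\perp/W$ be surjective.
Consider the surjective lifts $x\colon Y\to W^\perp$ of $\bar x$.
Two lifts with the same kernel differ by an automorphism of $W^\perp$ congruent to the identity modulo $W$.
By Witt's theorem, this extends to an element of $S_W$.
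So, by Lemma~\ref{l:kappa}, the value $\phi(x)$ depends only on $\bar x$ and $K=\ker x$.
We denote it by $f_{\bar x}(K)$.

Now let $\dim X=i$ and $x\in\Hom(Y,X^\perp)$.
Put $W=(x(Y)+X)^\perp$ and $K'=x^{-1}(X)$.
By (W2), the value of $e_X\phi e_X$ at $x$ is
\[
|F|^{-i\dim Y}\sum_{x'\in x+\Hom(Y,X)}e_X\phi(x').
\]
If $\phi(x')\neq0$, then $W(x')$ is isotropic, and so
\[
X\subset W(x')\subset W(x')^\perp=x'(Y).
\]
It follows that $x'(K')=X$, $W(x')=W$ and $e_X\phi(x')=\phi(x')$.
Hence the sum vanishes unless $W$ is isotropic.
In that case, let $\bar x$ be the reduction of $x$ modulo $W$.
Each subspace $K\subset K'$ of codimension $i$ is the kernel of exactly $|\GL(X)|\,|F|^{i(\dim Y-\dim K')}$ of the maps $x'$.
So the value of $e_X\phi e_X$ at $x$ is $|\GL(X)|$ times
\begin{equation}\label{e:divided}
|F|^{-i\dim K'}\sum_{K\subset K',\ \dim K'/K=i}f_{\bar x}(K).
\end{equation}
Thus $\Phi_X(\phi)=|\GL(X)|^{-1}e_X\phi e_X$ is defined over $\Lambda$.
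The map $\Phi_X$ is equivariant because $\Lambda$ is torsion-free.
By Corollary~\ref{c:vanish}(iii) it gives a map over $R$, again described by (\ref{e:divided}).

Suppose now that $\Phi_X(\phi)=0$ over $R$ whenever $\dim X\geq j$.
By Corollary~\ref{c:vanish}(i), it suffices to show that every function $f_{\bar x}$ vanishes.
Fix $W$ and $\bar x$, and put $u=\dim W$, $t=u-j$ and $K_0=\ker\bar x$.
Then $\dim K_0=u+t$.
If $\bar x$ has a surjective lift, then $t\geq0$, and the kernels of the surjective lifts are all the $t$-dimensional subspaces of $K_0$.

Let $K'\subset K_0$ have codimension at most $t$, so that $\dim K'\geq u\geq t$.
Choose a surjective lift $x$ with $\ker x\subset K'$, and put $X=x(K')\subset W$.
Then $x^{-1}(X)=K'$ and $\dim X=\dim K'-t\geq j$.
So (\ref{e:divided}) gives
\begin{equation}\label{e:radon}
\sum_{K\subset K',\ \dim K=t}f_{\bar x}(K)=0.
\end{equation}
Let $\psi\colon F\to R^\times$ be a nontrivial additive character, and let $v_1,\dots,v_t$ be a basis of a subspace $K_1\subset K_0$.
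Let $\lambda_1,\dots,\lambda_t$ run over the linear forms on $K_0$.
Orthogonality of characters gives
\[
\sum_{\lambda_1,\dots,\lambda_t}\psi\Bigl(\sum_{k=1}^t\lambda_k(v_k)\Bigr)
\sum_{K\subset\bigcap_k\ker\lambda_k,\ \dim K=t}f_{\bar x}(K)=|F|^{ut}f_{\bar x}(K_1).
\]
Every inner sum vanishes by (\ref{e:radon}), so $f_{\bar x}(K_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Let $r=r^+(\rho)$ and $s=r^-(\rho)$.
By Lemma~\ref{l:mvw} there is a homomorphism $\phi\colon\omega_r^+\to\omega_s^-$ with image isomorphic to $\rho$.
Since $j(\rho)\geq0$ by part (i), Proposition~\ref{p:key} gives an $X$ with $\dim X\geq j(\rho)$ and $\Phi_X(\phi)\neq0$.
As $|\GL(X)|$ is invertible in $R$, we have $\phi(e_X\omega_r^+)\neq0$.
The group $S_X$ acts on this subspace of $\rho$ by $\chi$.
Hence $\delta(\rho)\geq j(\rho)$.
\end{proof}

\subsection{First occurrence of the partner}
Let $V'$ be the space at which $\rho$ first occurs in one of the two series, and let $H=G(V')$.
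Choose an irreducible representation $\rho'$ of $H$ such that $(\rho,\rho')$ occurs.
It exists because the $H$-module of $G$-homomorphisms from the Weil representation to $\rho$ has an irreducible submodule $\rho'^\vee$.
Let $d(\rho')$ be the largest $d$ such that $\rho'$ is a quotient of $\omega_{V_{-d},V'}$.

\begin{prop}\label{p:partner}
We have $\delta(\rho)\leq j(\rho)\leq d(\rho')$.
\end{prop}
\begin{proof}
The first inequality is Theorem~\ref{t:main}(i).
For the second, put $r=r^+(\rho)$ and $s=r^-(\rho)$.
By symmetry, assume that $V'=V'^+_r$.
Lemma~\ref{l:mvw} gives embeddings of $H$-modules
\[
\rho'^\vee\subset\Hom_G(\omega_r^+,\rho)\subset\Hom_G(\omega_r^+,\omega_s^-).
\]
By Proposition~\ref{p:key}, some $\Phi_X$ with $i=\dim X\geq j(\rho)$ is nonzero on $\rho'^\vee$.
As an $H$-module, its target is a multiple of $\omega_{V_{-i},V'}^\vee$.
So $\rho'$ is a quotient of $\omega_{V_{-i},V'}$.
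\end{proof}

\subsection{Linear primes}

\begin{lem}\label{l:split}
If $\ell$ is linear, then $I=J(V_1')\oplus J(V_2')$ in the situation of Proposition~\ref{p:exact}.
\end{lem}
\begin{proof}
We first show that $\Omega^H$ is a quotient of $\Omega$.
Write $V'=Y\oplus V_0'\oplus Y^*$ with $V_0'$ anisotropic.
The index of $\GL(Y)$ in $H$ is the product of a power of $p$ and of factors $q^i+1$, where $i\geq0$, and $i$ is odd in type (I).
So $\GL(Y)$ contains a Sylow $\ell$-subgroup $D$ of $H$, and $\Tr_D^H\colon\Omega^D\to\Omega^H$ is surjective.
By (W2), $\Omega$ is the tensor product of the permutation module on $\Hom(Y,\bbV)$ and a module with trivial action of $D$.
Sending each point to the characteristic function of its $D$-orbit gives a $\bbG$-equivariant surjection $\Omega\to\Omega^D$.
This proves the claim.

By Proposition~\ref{p:exact} and its counterpart with the indices exchanged, $I/(J(V_1')+J(V_2'))$ is a quotient of both $\Omega_1^{H_1}$ and $\Omega_2^{H_2}$.
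So it is a quotient of both $\Omega_1$ and $\Omega_2$.
If it had an irreducible quotient, then Lemma~\ref{l:mvw} would give a nonzero homomorphism $\Omega_1\to\Omega_2$, contrary to Corollary~\ref{c:vanish}(ii).
Hence $I=J(V_1')+J(V_2')$, and the sum is direct by dimensions.
\end{proof}

\begin{thm}\label{t:equal}
In the situation of Proposition~\ref{p:partner}, suppose that $\ell$ is linear or prime to $|H|$.
Then $\delta(\rho)=j(\rho)=d(\rho')$.
\end{thm}
\begin{proof}
Put $d=d(\rho')$ and $\bbV=V\oplus(-V_{-d})$.
By Lemma~\ref{l:mvw}, $\rho'^\vee$ is a quotient of $\omega_{V_{-d},V'}^\vee$.
By (W1) we get an $H$-invariant surjection of $G$-modules
\[
\Omega\longrightarrow\rho\otimes\rho'\otimes\rho'^\vee\longrightarrow\rho.
\]
So $\rho$ is a quotient of $\Omega_H\simeq J(V')$.
If $\ell$ is linear, then $J(V')$ is a quotient of $I$ by Lemma~\ref{l:split}.
If $\ell$ is prime to $|H|$, then $\Omega_H\simeq\Omega^H$ is a quotient of $I$ by Lemma~\ref{l:rallis}.
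In both cases Lemma~\ref{l:restrict} gives $\delta(\rho)\geq d$.
Now apply Proposition~\ref{p:partner}.
\end{proof}

This proves parts (ii) and (iv) of Theorem~\ref{t:main}.
Since $(\rho,\rho')$ is a first occurrence exactly when $d(\rho')=0$, Corollary~\ref{c:first} follows from Proposition~\ref{p:partner} and Theorem~\ref{t:equal}.

\section{Primes Dividing $q+1$}

\subsection{Non-admissible primes}\label{s:small}
Let $\rho$ be the trivial representation in the following three cases.
\begin{enumerate}
\item Let $G=\rmU_1(q)$ and $\ell\mid q+1$.
One of the characters in (W4) is trivial modulo $\ell$.
As $G$ is abelian, $\rho$ is a quotient of $\omega_0^-$.
The two sides of (\ref{e:principle}) are $1$ and $3$.

\item Let $G=\rmO_1(q)$ and $\ell=2$.
Then $\sgn$ is trivial, and the two sides are $0$ and $2$.

\item Let $G=\Sp_2(q)$ in type (IV), and $\ell=2$.
Then $\chi$ is trivial and $\delta(\rho)=1$, so the right side is $4$.
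The argument of Lemma~\ref{l:kappa} shows that $\omega_0^\pm$ has no nonzero fixed vector, so the left side is at least $6$.
Thus Theorem~\ref{t:main}(i) is false for $\ell=2$.
\end{enumerate}

\subsection{An irreducible representation of $\rmO_8^-(q)$}
From now on $\ell$ is an odd prime dividing $q+1$, and $V$ is the quadratic space of dimension $8$ and Witt index $3$.
Let $\calL$ be the set of its isotropic $3$-spaces.
Two members of $\calL$ are \emph{adjacent} if they meet in a plane.
This defines a connected distance-regular graph with $(q^2+1)(q^3+1)(q^4+1)$ vertices, and its distinct eigenvalues are
\[
q^4+q^3+q^2,\qquad q^3+q^2-1,\qquad q^2-q-1,\qquad -(q^2+q+1)
\]
(cf.~\cite{bcn} \S9.4).
They reduce to $1,-1,1,-1$ in $R$.
Each isotropic plane $Y$ lies in $q^2+1$ members of $\calL$.
If $v\in Y^\perp$ is anisotropic, then $q+1$ of these are orthogonal to $v$.

Let $\calM$ be the space of functions $\calL\to R$, and let $A$ be the adjacency operator.
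Then $\calM=\calM_+\oplus\calM_-$, where $\calM_\pm$ is the generalized eigenspace of $A$ for $\pm1$.
The constant function $\one$ lies in $\calM_+$.
The standard bilinear form is non-degenerate on $\calM_+$ because $A$ is symmetric, and $\one$ is isotropic because $\ell$ divides $|\calL|$.
We define
\[
M=\calM_+/R\one,\qquad \rho=(\calM_+\cap\one^\perp)/R\one.
\]
So $\rho$ is self-dual, and $M/\rho$ is the trivial representation.

For $0\neq v\in V$, let $f_v$ be the characteristic function of $\{L\in\calL\mid L\subset v^\perp\}$.
If $L\subset v^\perp$, then the number of its neighbors inside $v^\perp$ is $q^2(q+1)$ for isotropic $v$, and $q(q^2+q+1)$ for anisotropic $v$.
If $L\not\subset v^\perp$, then these numbers are $1$ and $q+1$.
Hence
\begin{equation}\label{e:fv}
Af_v=
\begin{cases}
-f_v+\one, & \text{if $v$ is isotropic};\\
-f_v, & \text{if $v$ is anisotropic}.
\end{cases}
\end{equation}

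\begin{lem}\label{l:fixed}
The module $\rho$ has a nonzero vector fixed by the pointwise stabilizer of an anisotropic plane.
\end{lem}
\begin{proof}
Write $V=W\oplus W^\perp$, where $W$ is split of dimension $6$ and $W^\perp$ is an anisotropic plane.
Let $h$ be the characteristic function of the set of $L\in\calL$ that project onto $W^\perp$.
It is fixed by $G_W$.

Let $Y$ be an isotropic plane, and count the members of this set that contain $Y$.
If the projection of $Y$ to $W^\perp$ has dimension $0$ or $2$, the number is $0$ or $q^2+1$.
If the projection is a line, we must exclude the $q+1$ members orthogonal to the perpendicular line in $W^\perp$, and the number is $q^2-q$.
So in $R$ the number is $0$ if $Y\subset W$, and is $2$ otherwise.
Summing over the $q^2+q+1$ planes of a given $L$, we obtain
\[
(Ah)(L)+h(L)=2\cdot\#\{\,Y\subset L\mid Y\not\subset W\,\}.
\]
The number of such planes is $0$, $q^2+q$ or $q^2+q+1$, according as $\dim(L\cap W)$ is $3$, $2$ or $1$.
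So the right side is $2h(L)$, and $Ah=h$.

The function $h$ is not constant, since $W$ is split and the above counts are not all zero.
The group $\rmO(W^\perp)$ acts freely on the support of $h$.
Indeed, if $g\in\rmO(W^\perp)$ stabilizes $L$, then $(g-1)L\subset L\cap W^\perp=0$, so $g$ fixes the projection of $L$ pointwise.
This group has order $2(q+1)$, so $h\in\one^\perp$.
Thus $h$ defines a nonzero vector of $\rho$.
\end{proof}

Fix $L_0\in\calL$, and let $N$ be the unipotent radical of its stabilizer.
Then $S_{L_0}=\GL(L_0)N$.

\begin{lem}\label{l:simple}
The module $\rho$ is irreducible and $\delta(\rho)\leq2$.
The module $M$ has a nonzero $S_{L_0}$-fixed vector.
\end{lem}
\begin{proof}
The $N$-orbit of $L\in\calL$ is determined by the subspace $L\cap L_0$.
So $\calM^N$ is the permutation module of $\GL(L_0)$ on the set of all subspaces of $L_0$.
Since $\ell\nmid q(q^2+q+1)$, the permutation modules on the lines and on the planes are both isomorphic to $R\oplus E$, where $E$ is irreducible and nontrivial (cf.~\cite{mortimer}).
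Hence $\calM^N\simeq R^4\oplus E^2$.

The summand $R^4$ consists of the functions of the distance from $L_0$.
On it, $A$ acts by the intersection matrix of the graph, whose characteristic polynomial is $(t^2-1)^2$ over $R$.
By (\ref{e:fv}), the functions $f_v-f_{v'}$ with $0\neq v,v'\in L_0$ span a copy of $E$ in $\calM_-^N$.
So $\calM_+^N$ is $R^2$ or $R^2\oplus E$.
Taking $N$-invariants is exact.
Therefore $\rho^N$ is $0$ or $E$, and $M^N\simeq R\oplus\rho^N$.
This proves the last assertion, and shows that $\rho$ has no nonzero $S_{L_0}$-fixed vector.

Next we show that every nonzero submodule of $\calM/R\one$ has nonzero $N$-invariants.
Let $Z\supset R\one$ be a submodule of $\calM$ with $Z^N=R\one$, and let $f\in Z$.
For each $L\in\calL$, the average of $f$ over the unipotent radical of the stabilizer of $L$ is constant.
For a plane $Y\subset L$, the other $q^2$ members of $\calL$ containing $Y$ form one orbit of this radical.
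Comparing the values of the average on this orbit and at $L$, we get
\[
(q^2+1)f(L)=\sum_{L'\supset Y}f(L').
\]
Since $q^2+1=2\neq0$ in $R$, the function $f$ has equal values at adjacent vertices.
So it is constant, and $Z=R\one$.

Thus every nonzero submodule of $\rho$ has nonzero $N$-invariants.
By self-duality, so does every nonzero quotient.
Now $\rho\neq0$ by Lemma~\ref{l:fixed}, and $\rho^N$ has length at most one.
Hence $\rho$ is irreducible.
\end{proof}

\subsection{Its first occurrences}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
By (W2), $\omega_r^+$ is the permutation module on the set of $r$-tuples of vectors in $V$.
So Lemmas~\ref{l:fixed} and~\ref{l:simple} show that $\rho$ is a quotient of $\omega_2^+$.
That is, $n_0'^+(\rho)\leq4$.

We claim that $\Hom_G(\omega_1^+,M)=0$.
It suffices to show that $M$ has no nonzero vector fixed by the stabilizer $\Gamma$ of a vector $v\neq0$.
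The group $\Gamma$ is generated by reflections and $p$-elements, so it has no nonzero homomorphism to $R$.
Hence $M^\Gamma=\calM_+^\Gamma/R\one$.
By Witt's theorem, $\Gamma$ has two orbits on $\calL$, so $\calM^\Gamma$ is spanned by $\one$ and $f_v$.
By (\ref{e:fv}) we have $\calM_+^\Gamma=R\one$, which proves the claim.

Now apply Theorem~\ref{t:upper} to $M$, with $j=3$, $r=1$ and $s=3$.
Its hypothesis holds by Lemma~\ref{l:simple}.
In view of the claim, we obtain a nonzero homomorphism $\omega_3^-\to M$.
Its composite with $M\to M/\rho\simeq\omega_0^+$ is zero by Corollary~\ref{c:vanish}(ii), because $0+3<8-3$.
So its image is $\rho$, and $n_0'^-(\rho)\leq6$.
Finally, $\delta(\rho)\leq2$ by Lemma~\ref{l:simple}.
\end{proof}

\end{document}
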